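# Cooperative Global Robust Output Regulation of Nonlinear Multi-Agent Systems with Asymptotically the Fewest Control Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how often a piecewise constant control must be updated to solve the cooperative global robust output regulation problem with a given accuracy. The followers are uncertain nonlinear systems in normal form with relative degree $r$. We show that keeping a tracking error below $\epsilon$ requires, to leading order, $(\kappa_r b|\dot{\mathbf u}|/\epsilon)^{1/(r+1)}$ updates per unit time. Here $b$ is the control gain, $\mathbf u$ is the steady-state input, and $\kappa_r$ is explicit, with $\kappa_1=1/16$. We then give a distributed law that attains this bound, including its constant. It works from every initial state, over directed switching networks, and without a model of the plant or the exosystem. For $r=1$, it reduces the update rate of Liu and Huang's design from order at least $\epsilon^{-1}$ to the optimal order $\epsilon^{-1/2}$. The accuracy may also tend to zero, which gives exact regulation without Zeno behavior.

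## 1 Introduction

In cooperative output regulation, a group of followers must track a reference and reject disturbances produced by a leader, using only local information. Liu and Huang [1] solved an event-triggered version of this problem for nonlinear followers of relative degree one. Their piecewise constant law makes the tracking error ultimately smaller than any given $\epsilon$, globally and with a minimal inter-execution time. It requires a static digraph, a known exosystem, a polynomial steady-state input and known bounds on the nonlinearities. Switching networks are left for future work.

Later papers enlarged the class of systems. Practical event-triggered regulation was obtained for lower triangular agents in [2] and for a single plant in output feedback form in [3]. Reference [4] treated output synchronization of heterogeneous nonlinear agents. Reference [5] achieved semi-global exact regulation with periodic event-triggered transmissions and a continuously varying input, and [6] handled linear agents with an unknown exosystem. For continuous-time inputs, switching networks were studied in [7] and prescribed performance in [8]. A model-free event-triggered tracker for a single system was given in [9].

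Event-triggering is meant to save updates, but to our knowledge none of these works determines how many updates a given accuracy requires. For a single loop with sampling period $T$, errors of order $T^{r+1}$ are known from sliding mode control; see [10] for $r=1$ and [11] for $r=2$. The latter also gives a worst-case lower bound for causal controllers.

This paper improves the main theorem of [1] in three ways. First, we prove a lower bound on the number of updates. It holds for each individual plant and leader trajectory, for arbitrary update times, and even for noncausal centralized controls (Theorem 3.1). Second, we attain this bound by a distributed law (Theorem 3.2). The exact constant uses a common clock, while the optimal order is attained without one (Theorem 3.3). Finally, we remove the polynomial assumption and the knowledge of the exosystem, and we allow any relative degree, switching digraphs with any positive dwell time, and an accuracy that tends to zero. In the last case, one law works for all admissible plants of a given relative degree.

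Several ingredients are borrowed. The extremal error profile is a monospline of least deviation, and counting sign changes is the classical way to prove its optimality [12, 13]. Related $L_2$ asymptotics for free-knot splines appear in [14]. Our event-triggered term combines funnel control [15], node-wise funnel coupling [16] and a fixed triggering threshold as in [9]. Estimating unknown dynamics from past inputs goes back to time delay control [17].

**Notation.** $\mathrm{col}(\cdot)$ stacks vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_1$ is the sum norm. $\mathbf 1$ is the vector of ones, $\{t\}$ is the fractional part of $t$, and $\mathrm{sgn}\,0=0$. $\mathbb Z^+$ is the set of nonnegative integers.

## 2 Problem formulation and preliminaries

Let $r\ge1$ and $\rho=1/(r+1)$. For $i=1,\dots,N$, consider the followers

$$
\dot z_i=f_i(z_i,Y_i,v,w),\qquad y_i^{(r)}=g_i(z_i,Y_i,v,w)+b_i(w)u_i,\qquad e_i=y_i-y_0, \tag{1}
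$$

where $y_i,u_i\in\mathbb R$, $Y_i=\mathrm{col}(y_i,\dots,y_i^{(r-1)})$, and $w$ is an unknown constant vector. The leader is

$$
\dot v=Sv,\qquad y_0=q(v,w). \tag{2}
$$

All functions are smooth and $b_i(w)>0$. The case $r=1$ is the system of [1].

The network is a time-varying digraph on the nodes $0,\dots,N$, where node $0$ is the leader. Let $\bar a_{ij}(t)=1$ if $j\ne i$ is a neighbor of $i$, and $\bar a_{ij}(t)=0$ otherwise. Define

$$
e_{vi}=\sum_{j=0}^N\bar a_{ij}(t)(y_i-y_j)=\sum_{j=1}^Nh_{ij}(t)e_j, \tag{3}
$$

where $h_{ii}=\sum_{j=0}^N\bar a_{ij}$ and $h_{ij}=-\bar a_{ij}$ for $j\neq i$. Put $H=[h_{ij}]$ and $B=\mathrm{diag}(b_1,\dots,b_N)$.

Agent $i$ knows its index and its current neighbor set, and it measures $\sum_jh_{ij}e_j^{(l)}$ for $0\le l<r$. For $r=1$, it thus measures only $e_{vi}$, as in [1]. No controller states are exchanged.

An input is *piecewise constant* if it is a right-continuous step function with finitely many jumps on each bounded interval. Its jumps are called *updates*. We write $\mathcal N_i(t)$ for the number of updates of $u_i$ in $[t,t+1)$.

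Fix $K>0$. An *accuracy* is a $C^1$ function $\epsilon:[0,\infty)\to(0,1]$ with $-K\epsilon\le\dot\epsilon\le0$. Its limit is denoted by $\epsilon_\infty$. Constants and $e^{-Kt}$ are examples. A statement holds *eventually* if it holds after some finite time, which may depend on the solution.

**Problem 1.** Given compact sets $\mathbb V,\mathbb W$ and an accuracy $\epsilon$, find a distributed control law such that, for all $w\in\mathbb W$, all leader trajectories in $\mathbb V$ and all initial states of (1):

1. the solution exists on $[0,\infty)$, the states and inputs of (1) are bounded, and every $u_i$ is piecewise constant;
2. eventually $|e_i(t)|\le\epsilon(t)$ for all $i$.

Our aim is to solve Problem 1 with the smallest possible $\mathcal N_i$. We use two standard assumptions.

**Assumption 1.** The eigenvalues of $S$ are semi-simple and lie on the imaginary axis.

Write $\mu=(v,w)$ and $Y_0=\mathrm{col}(y_0,\dots,y_0^{(r-1)})$. Both $Y_0$ and $y_0^{(r)}$ are smooth functions of $\mu$.

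**Assumption 2.** There are smooth functions $\mathbf z_i(\mu)$ with $\frac{\partial\mathbf z_i}{\partial v}Sv=f_i(\mathbf z_i,Y_0,v,w)$.

The steady-state input is $\mathbf u_i=b_i^{-1}\big(y_0^{(r)}-g_i(\mathbf z_i,Y_0,v,w)\big)$. In the coordinates $\bar z_i=z_i-\mathbf z_i$ and $x_i=Y_i-Y_0$, system (1) becomes

$$
\dot{\bar z}_i=\bar f_i(\bar z_i,x_i,\mu),\qquad e_i^{(r)}=\bar g_i(\bar z_i,x_i,\mu)+b_i(u_i-\mathbf u_i), \tag{4}
$$

where $\bar f_i,\bar g_i$ are smooth and vanish at $(0,0,\mu)$ for all $\mu$.

Let $\mathcal B_{r+1}$ be the Bernoulli polynomial of degree $r+1$, with maximum $\mathcal B^+$ and minimum $\mathcal B^-$ on $[0,1]$. Define

$$
\kappa_r=\frac{\mathcal B^+-\mathcal B^-}{2(r+1)!},\qquad
\beta(t)=\frac{\mathcal B_{r+1}(\{t\})-(\mathcal B^++\mathcal B^-)/2}{(r+1)!}. \tag{5}
$$

Then $\beta$ is $1$-periodic and $C^{r-1}$, its range is $[-\kappa_r,\kappa_r]$, and $\beta^{(r)}(t)=\{t\}-1/2$ off the integers. For instance, $\kappa_1=1/16$ and $\kappa_2=\sqrt3/216$. The optimal update rate will be expressed through

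$$
R_i(t)=\big(\kappa_rb_i|\dot{\mathbf u}_i(t)|\big)^{\rho},\qquad \dot{\mathbf u}_i(t)=\tfrac{d}{dt}\mathbf u_i(v(t),w). \tag{6}
$$

The next lemma cuts out $n$ periods of $\beta$ and brings both ends to rest.

**Lemma 2.1.** *There are $a_0,C>0$, depending only on $r$, such that for every $n\in\mathbb Z^+$ there exist $L_n\in(n,n+2]$ and $\Phi_n\in C^{r-1}[0,L_n]$ with the following properties.*

1. *$\Phi_n^{(j)}$ vanishes at $0$ and $L_n$ for $0\le j<r$.*
2. *$[0,L_n]$ splits into at most $n+2r+1$ intervals of length at least $a_0$, on each of which $\Phi_n^{(r+1)}=1$.*
3. *$|\Phi_n|\le\kappa_r$, and $|\Phi_n^{(j)}|\le C$ for $j\le r$.*

*There is also $\psi\in C^{r-1}[0,1]$ such that $\psi(1/2)=1$, $\psi^{(j)}(0)=\psi^{(j)}(1)=0$ for $0\le j<r$, and $\psi^{(r)}$ is constant on each of $2r$ equal subintervals.*

*Proof:* A sampled chain of $r$ integrators is controllable. It can therefore be steered between any two states by an input that is constant on each of $r$ equal subintervals and depends linearly on the two states. Doing this on each half of $[0,1]$ gives $\psi$.

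Choose $t_0\in(0,1)$ with $\beta(t_0)=0$. For $a\in(0,1]$, the same fact gives $Y\in C^{r-1}[0,1]$ such that $Y^{(r)}(t)-a^{r+1}t$ is constant on each of $r$ equal subintervals, and

$$
Y^{(j)}(0)=0,\qquad Y^{(j)}(1)=a^j\beta^{(j)}(t_0),\qquad 0\le j<r .
$$

Since $\beta(t_0)=0$, all these data are $O(a)$. We may thus fix $a$ so that $|Y|\le\kappa_r$. The function $Y(t/a)$ on $[0,a]$ joins the rest state to $\beta$ at $t_0$. A return to rest is constructed in the same way. Inserting $\beta|_{[t_0,t_0+n]}$ between the two gives $\Phi_n$, with $L_n=n+2a$ and $a_0=\min\{a/r,t_0,1-t_0\}$. $\Box$

## 3 Main Result

Two further assumptions concern the zero dynamics and the network.

**Assumption 3.** There are $\beta_0\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that, for $\mu(t)\in\mathbb V\times\mathbb W$, every input $x_i$ and $t\ge t_0$,

$$
\|\bar z_i(t)\|\le\beta_0(\|\bar z_i(t_0)\|,t-t_0)+\gamma\Big(\sup_{[t_0,t]}\|x_i\|\Big). \tag{7}
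$$

**Assumption 4.** The digraph is piecewise constant with some dwell time $\tau_D>0$. At every time, each follower is reachable from node $0$.

**Remark 3.1.** Assumptions 1–4 follow from those of [1]. In particular, (7) drops the growth condition that [1] places on the input-to-state Lyapunov function.

Under Assumption 4, $H$ is an $\mathcal M$-matrix [1], so $H^{-1}$ is entrywise nonnegative [18, Theorem 2.5.3]. Hence $H^{-1}\mathbf 1$ and $H^{-T}\mathbf 1$ are positive. Only finitely many matrices $H$ can occur.

Joint connectivity would not suffice. Take $N=1$, $y_0=0$ and $\dot y_1=y_1^2+u_1$, with no edge during $[0,1)$. The input on this interval cannot depend on $y_1(0)$, so a large $y_1(0)$ causes finite escape.

From now on, $C$, $a$ and the constants in $O(\cdot)$ are positive and may change from line to line. They depend only on (1), (2), $\mathbb V,\mathbb W,\tau_D$ and $K$. They do not depend on the initial state, the switching signal, the accuracy or the controller parameters. The thresholds $\epsilon_0$ below depend only on the same data and on the numbers $\eta,\Gamma$ where these appear.

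We begin with the lower bound.

**Theorem 3.1.** *Under Assumptions 1–3, for all $\eta,\Gamma>0$ there is $\epsilon_0>0$ with the following property. Let $\epsilon$ be an accuracy with $\epsilon_\infty<\epsilon_0$. Let $u_i$ be any piecewise constant input for which the solution of (4) exists on $[0,\infty)$ and eventually $|e_i|\le\epsilon$. If $r\ge2$, suppose also that eventually $|e_i^{(r)}|\le\Gamma$. Then eventually*

$$
\mathcal N_i(t)\ge\int_t^{t+1}\big(R_i(\varsigma)-\eta\big)\epsilon(\varsigma)^{-\rho}\,d\varsigma . \tag{8}
$$

The extra condition for $r\geq 2$ holds whenever the state and the input obey a fixed ultimate bound.

*Proof:* It suffices to prove (8) with $C\eta^\rho$ in place of $\eta$, when $1/\eta$ is an integer. For $r\ge2$, the Landau–Kolmogorov inequality on a half-line states that

$$
\sup|e_i^{(j)}|\le C\big(\sup|e_i|\big)^{1-j/r}\big(\sup|e_i^{(r)}|\big)^{j/r},\qquad 0<j<r .
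$$

Together with (7), this shows for every $r$ that eventually $\|x_i\|+\|\bar z_i\|\le\eta$, provided $\epsilon_0$ is small.

Consider a late interval $I=[t_1,t_1+\eta)$. Differentiating (4) between updates gives

$$
e_i^{(r+1)}=-b_i\dot{\mathbf u}_i(t_1)+O\big(\eta+|e_i^{(r)}|\big)\quad\text{on }I.
$$

Replace $e_i$ by $-e_i$ if necessary. For a suitable constant $C_1$ and $A=b_i|\dot{\mathbf u}_i(t_1)|-C_1\eta$, we then have, between updates,

$$
|e_i^{(r)}|\le\eta\ \Longrightarrow\ e_i^{(r+1)}\ge A+\eta . \tag{9}
$$

Suppose that $A>0$. Define $h$ and $G$ by

$$
\kappa_rAh^{r+1}=(1+\eta)\epsilon(t_1),\qquad G(t)=e_i(t)-Ah^{r+1}\beta\Big(\frac{t-t_1}{h}\Big).
$$

Since $A\le C$, we have $Ah\le\eta$ when $\epsilon_0$ is small.

Let $n=\lfloor\eta/h\rfloor$. The function $G$ is negative at the maxima of the subtracted term and positive at its minima. It therefore has strictly alternating signs at $2n$ points of $I$. The functions $G,\dots,G^{(r-1)}$ are absolutely continuous, so each differentiation loses at most one such point. Thus $G^{(r)}$ has alternating signs at no fewer than $2n-r$ points of continuity. In particular, it passes from a positive to a negative value on at least $n-r-1$ disjoint subintervals of $I$.

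Each of these subintervals contains an update. Indeed,

$$
G^{(r)}=e_i^{(r)}-Ah\big(\{(t-t_1)/h\}-1/2\big).
$$

Between updates, this function has only upward jumps. By (9), its derivative is at least $\eta$ wherever $|G^{(r)}|\le\eta/2$. Hence it cannot cross zero downwards without an update.

Consequently $I$ contains at least

$$
\frac\eta h-r-2=\eta\Big(\frac{\kappa_rA}{1+\eta}\Big)^\rho\epsilon(t_1)^{-\rho}-r-2
$$

updates. On $I$ we have $(\kappa_rA)^\rho\ge R_i-C\eta^\rho$ and $e^{-K\eta}\epsilon(t_1)\le\epsilon\le\epsilon(t_1)$. Also, $r+2\le\eta^2\epsilon(t_1)^{-\rho}$ for small $\epsilon_0$. The number of updates in $I$ is therefore at least $\int_I(R_i-C\eta^\rho)\epsilon^{-\rho}$.

If $A\le0$, then $R_i\le C\eta^\rho$ on $I$, and the same bound is trivial. Summing over $1/\eta$ consecutive intervals completes the proof. $\Box$

We now construct the control law. It has two $C^1$ design functions $m(t),\lambda(t)\ge1$ with $0\le\dot m\le Km$ and $0\le\dot\lambda\le K\lambda$. Put

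$$
\ell=m^2\lambda,\qquad T=\frac1{m^4\lambda}. \tag{10}
$$

For a scalar function $y\in C^{r-1}$, define

$$
\mathcal Dy=\mathrm{col}\big(\lambda^{r-1}y,\lambda^{r-2}\dot y,\dots,y^{(r-1)}\big),\qquad
\mathcal Sy=\sum_{j=0}^{r-1}\binom{r-1}{j}\lambda^{r-1-j}y^{(j)}. \tag{11}
$$

Agent $i$ can compute $s_i=\sum_jh_{ij}\mathcal Se_j$, which equals $e_{vi}$ when $r=1$. Its input is

$$
u_i=\vartheta_i+p_i+\xi_i^{(r)}. \tag{12}
$$

The event-triggered term $\vartheta_i$ handles the transient. The piecewise affine term $p_i$ learns the steady-state input. The last term converts $p_i$ into a staircase.

*The term $\vartheta_i$.* A *reset* of agent $i$ occurs at $t=0$ and whenever its neighbor set changes. With $t_*$ the latest reset, let

$$
\begin{aligned}
\theta_i(t)&=1+2|s_i(t_*)|\max\{0,1-\lambda(t_*)(t-t_*)\},\\
\sigma_i&=-F(s_i/\theta_i),\qquad F(y)=\mathrm{sgn}(y)\frac{\max\{2|y|-1,0\}}{1-|y|}\quad(|y|<1).
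\end{aligned}\tag{13}
$$

Set $\vartheta_i(t)=\sigma_i(\tau_l^i)$ on $[\tau_l^i,\tau_{l+1}^i)$, where $\tau^i_0=0$ and

$$
\tau^i_{l+1}=\inf\{t>\tau_l^i:\ |\sigma_i(t)-\sigma_i(\tau_l^i)|\ge1\ \text{ or }t\text{ is a reset}\}. \tag{14}
$$

The signal $\sigma_i$ is zero at resets and continuous between them. Hence $\vartheta_i$ is integer-valued and $|\vartheta_i-\sigma_i|<1$. It follows that

$$
\vartheta_i\ne0\ \Longrightarrow\ |s_i|>1/2\ \text{ and }\ \vartheta_is_i<0. \tag{15}
$$

*The term $p_i$.* Agent $i$ has sampling instants $t_k$, with $t_0\ge 0$ and preassigned periods $T_k=t_{k+1}-t_k\in[T(t_k)/2,T(t_k)]$. We omit the index $i$ from quantities indexed by $k$. Before $t_0$, set $p_i=\xi_i=0$.

At time $t_k$, let $t'$ be the last sampling instant not exceeding $t_k-1/\lambda(t_k)$. Let $t''$ be the last one not exceeding $t'-1/\lambda(t_k)$. Let $P_k$ be the polynomial of degree at most two that interpolates $\varsigma\mapsto\int_{t''}^{\varsigma}u_i$ at $t'',t',t_k$. If these instants do not yet exist, let $P_k=0$. Define

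$$
c_k=\ddot P_k,\qquad p_i(t)=\dot P_k(t)-\ell(t_k)s_i(t_k),\qquad t\in[t_k,t_{k+1}). \tag{16}
$$

*The term $\xi_i$.* At time $t_k$, the agent selects $n_k\in\mathbb Z^+$ and $\delta_k\in[0,T_k^{r+1}]$ by rules given later. It divides the period into $2r$ equal blocks. On the block starting at $t_b$, it sets

$$
\xi_i(t)=-c_kh_k^{r+1}\Phi_{n_k}\Big(\frac{t-t_b}{h_k}\Big)+\delta_k\psi\Big(\frac{t-t_k}{T_k}\Big),\qquad h_k=\frac{T_k}{2rL_{n_k}}. \tag{17}
$$

By Lemma 2.1, $\xi_i$ is $C^{r-1}$ and $\mathcal D\xi_i(t_k)=0$. Between knots, $\xi_i^{(r)}$ has slope $-c_k$. Thus $p_i+\xi_i^{(r)}$ is a step function on the period, and all its steps are scheduled at time $t_k$. On this period,

$$
\|\mathcal D\xi_i\|\le C(1+|c_k|)T_k^2,\qquad|\xi_i^{(r)}|\le C(1+|c_k|)T_k. \tag{18}
$$

The analysis rests on three lemmas.

**Lemma 3.1.** *If $\mathcal Sy$ is bounded on a bounded interval, so is $\mathcal Dy$. If $\lambda(t_1)$ exceeds a suitable constant, then for $t\ge t_1$,*

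$$
\|\mathcal Dy(t)\|\le Ce^{-a\lambda(t_1)(t-t_1)}\|\mathcal Dy(t_1)\|+C\sup_{[t_1,t]}|\mathcal Sy|. \tag{19}
$$

*Proof:* This is trivial for $r=1$. For $r\ge2$, the vector $\chi$ of the first $r-1$ entries of $\mathcal Dy$ satisfies

$$
\dot\chi=\lambda\big(A_0\chi+\mathrm{col}(0,\dots,0,\mathcal Sy)\big)+\frac{\dot\lambda}{\lambda}\,\mathrm{diag}(r-1,\dots,1)\chi,
$$

where all eigenvalues of $A_0$ equal $-1$. The last entry of $\mathcal Dy$ is a fixed linear combination of $\chi$ and $\mathcal Sy$. This proves the first claim. For large $\lambda$, the square root $V$ of a quadratic Lyapunov function for $A_0$ satisfies $\dot V\le-a\lambda V+C\lambda|\mathcal Sy|$, which gives (19). $\Box$

**Lemma 3.2.** *Under Assumptions 1–4 and the law (12), the solution exists on $[0,\infty)$, $|s_i|<\theta_i$ at all times, and the inputs are piecewise constant. If $\lambda$ eventually exceeds a suitable constant, then eventually*

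$$
\|x_i\|\le\|\mathcal De_i\|\le C,\qquad\|\bar z_i\|\le C. \tag{20}
$$

*Proof:* The sampling and switching instants divide $[0,\infty)$ into a locally finite family of bounded intervals. Consider one of them, and suppose that $|s_i|<\theta_i$ for all $i$ at its left endpoint. Take the maximal initial subinterval on which the solution exists, these inequalities persist, and the events (14) are locally finite.

On this subinterval, every $\mathcal Se_i$ is bounded. By Lemma 3.1 and (7), so are $x_i$ and $\bar z_i$. The scheduled terms $p_i+\xi_i^{(r)}$ and the derivatives $\dot\theta_i$ are bounded as well. Since $|\vartheta_i-\sigma_i|<1$, there is a number $K_1$, depending on the interval and the solution, such that almost everywhere

$$
\Big|\theta_i\frac d{dt}\frac{s_i}{\theta_i}-(HB\sigma)_i\Big|\le K_1 .
$$

Let $\varpi=H^{-1}\mathbf 1$. Choose $K_2>K_1$ such that initially $|b_i\sigma_i|<K_2\varpi_i$ for all $i$. Suppose that equality is reached for the first time by agent $i$, say with $\sigma_i>0$. The off-diagonal entries of $H$ are nonpositive, so at that time

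$$
(HB\sigma)_i\ge K_2(H\varpi)_i=K_2>K_1 .
$$

Thus $s_i/\theta_i$ is increasing just before that time, and $\sigma_i$ is nonincreasing there. This is a contradiction. The case $\sigma_i<0$ is symmetric.

Hence $\sigma$ is bounded, $|s_i|/\theta_i$ stays away from $1$, and $\sigma$ is Lipschitz. The events cannot accumulate, and the solution extends to the right endpoint of the interval. There, $s_i$ and $\theta_i$ are continuous unless agent $i$ resets, in which case $|s_i|<\theta_i/2$. The first claim follows by induction.

Each $\theta_i$ returns to $1$ within time $1/\lambda(t_*)$ of a reset, and this time is eventually less than $\tau_D$. Therefore all $|s_i|\le1$ just before every late switching, and all $|s_i|\le C$ just after it. Thus eventually $\theta_i\le C$ and $|\mathcal Se_i|\le C$. Now (19) and (7) give (20). $\Box$

The third lemma shows that the tracking error eventually consists almost entirely of the designed ripple $b_i\xi_i$.

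**Lemma 3.3.** *Let Assumptions 1–4 hold. Let $\nu=3$ if all agents have the same sampling instants, and $\nu=2$ otherwise. There is a constant $C_0$ such that, if $m$ and $\lambda$ eventually exceed $C_0$, then eventually $\vartheta_i=0$ and*

$$
\|\mathcal D(e_i-b_i\xi_i)\|\le Cm^{-1}\lambda^{-\nu},\qquad\|\mathcal D\xi_i\|\le Cm^{-8}\lambda^{-2}, \tag{21}
$$

$$
|c_k-\dot{\mathbf u}_i(t_k)|\le C\big(\lambda(t_k)^{2-\nu}+\|\bar z_i(t_k)\|\big),\qquad|e_i^{(r)}|\le Cm/\lambda . \tag{22}
$$

*Proof:* We consider only late times, so that (20) holds. Let $\tau_0=\min\{1,\tau_D/2,1/(10K)\}$. An interval of length $\tau_0$ contains at most one switching, and each of $m,\lambda,\ell,T$ varies on it by a factor of at most $2$. We take $C_0\ge2$ so large that all windows of length $O(1/\lambda)$ used below are shorter than $\tau_0$.

Define

$$
X_i=\mathcal D(e_i-b_i\xi_i),\qquad E=\max_i\big(\|X_i\|+\lambda^{-1}\|\mathcal D\xi_i\|\big),\qquad M(t)=\max_{[t-8/\lambda(t),\,t]}E .
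$$

The function $E$ is continuous, and $\|x_i\|\le C\lambda E$.

*Step 1: the prediction error.* Write $e_i^{(r)}=b_i(u_i-d_i)$, where $d_i=\mathbf u_i-\bar g_i(\bar z_i,x_i,\mu)/b_i$. Let

$$
d_i^0=\mathbf u_i-\frac{\bar g_i(\bar z_i,0,\mu)}{b_i},\qquad
\alpha_i=\dot{\mathbf u}_i-\frac1{b_i}\Big(\frac{\partial\bar g_i}{\partial\bar z_i}\bar f_i+\frac{\partial\bar g_i}{\partial v}Sv\Big)\Big|_{(\bar z_i,0,\mu)} .
$$

By (20), $\alpha_i$ is bounded and Lipschitz in time, with constant $C$. Moreover,

$$
|d_i-d_i^0|+|\dot d_i^0-\alpha_i|\le C\|x_i\|,\qquad|\alpha_i-\dot{\mathbf u}_i|\le C\|\bar z_i\|.
$$

Let $t\in[t_k,t_{k+1})$. The two gaps between $t'',t',t_k$ lie between $1/\lambda(t_k)$ and $9/(8\lambda(t_k))$. Hence $[t'',t]$ lies in the window defining $M=M(t)$. On this interval,

$$
d_i(\varsigma)=d_i^0(t_k)+\alpha_i(t_k)(\varsigma-t_k)+O(\lambda^{-2}+\lambda M),
$$

$$
\int_{t''}^\varsigma u_i=\int_{t''}^\varsigma d_i+b_i^{-1}\big(e_i^{(r-1)}(\varsigma)-e_i^{(r-1)}(t'')\big).
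$$

At the three nodes, $\mathcal D\xi_i=0$, so $|e_i^{(r-1)}|\le M$ there. The interpolated values therefore differ by $O(M+\lambda^{-3})$ from those of a primitive of $d_i^0(t_k)+\alpha_i(t_k)(\varsigma-t_k)$. Lagrange's formula gives

$$
|\dot P_k(t)-d_i(t)|\le C\lambda(M+\lambda^{-3}),\qquad|c_k-\alpha_i(t_k)|\le C\lambda^2(M+\lambda^{-3}). \tag{23}
$$

By (20), the interpolated values are also $O(1)$, so $|c_k|\le C\lambda^2$. Inserting both bounds on $c_k$ into (18), we obtain

$$
\|\mathcal D\xi_i(t)\|\le Cm^{-8}\min\{1,\,M+\lambda^{-2}\}. \tag{24}
$$

*Step 2: the network dynamics.* Let $\zeta_i=\mathcal S(e_i-b_i\xi_i)$ and $\hat s=H\zeta$. By (24), $|s_i-\hat s_i|<1/4$ when $C_0$ is large. Hence, by (15), $\vartheta_i\ne0$ implies $\vartheta_i\hat s_i<0$. From (12), (16) and (23),

$$
\dot\zeta_i=b_i\big(\vartheta_i-\ell(t_k)s_i(t_k)\big)+O\big(\lambda(M+\lambda^{-3})\big). \tag{25}
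$$

Let $\pi=H^{-T}\mathbf 1$ and $V=\sum_i\pi_i|\hat s_i|$, so that $a\|\zeta\|\le V\le C\|\zeta\|$. Suppose that $\dot\zeta=-\phi+\omega$ with $\phi_i=|\phi_i|\,\mathrm{sgn}\,\hat s_i$. The sign pattern of $H$ gives $\mathrm{sgn}(\hat s_i)h_{ij}\phi_j\ge h_{ij}|\phi_j|$ for all $i,j$. Thus, almost everywhere between switchings,

$$
\dot V\le-\sum_{i,j}\pi_ih_{ij}|\phi_j|+C\|\omega\|=-\|\phi\|_1+C\|\omega\|. \tag{26}
$$

Fix a late time $t$. In the rest of this step, $m,\lambda,\ell,T$ without arguments denote values at $t$. Put

$$
J_j=\Big[t-\frac{j}{m\lambda},\,t\Big]\quad(j=1,2),\qquad Q=\lambda^{-\nu}+\max_{[t-20/\lambda,\,t]}E .
$$

For $\varsigma\in J_2$, the latest sampling instant $t_k\le\varsigma$ of agent $i$ satisfies $\varsigma-t_k\le2T$ and $M(\varsigma),M(t_k)\le Q$. We also have

$$
|s_i(t_k)-\hat s_i(t_k)|\le Cm^{-8}Q. \tag{27}
$$

For common sampling instants, the left side of (27) is zero. Otherwise $\nu=2$, and (27) follows from (24).

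We use (26) twice. First, (25) gives $\dot\zeta=B\vartheta+O(\ell Q)$ on $J_2$. Take $\phi=-B\vartheta$ and integrate (26) on each side of a possible switching. This gives $\int_{J_2}\|\vartheta\|\le CmQ$, and hence

$$
\int_{J_2}\|\dot\zeta\|\le CmQ. \tag{28}
$$

Second, on $J_1$ take $\phi_i=b_i(\ell(t_k)\hat s_i-\vartheta_i)$. Then $\|\phi\|_1\ge a\ell V$ and

$$
\omega_i(\varsigma)=b_i\ell(t_k)\big(\hat s_i(\varsigma)-s_i(t_k)\big)+O(\lambda Q).
$$

If $[\varsigma-2T,\varsigma]$ contains no switching, (27) yields

$$
\|\omega(\varsigma)\|\le C\ell\int_{\varsigma-2T}^{\varsigma}\|\dot\zeta\|+C\lambda Q .
$$

The remaining $\varsigma\in J_1$ form a set of measure at most $2T$, on which $\|\omega\|\le C\ell Q$. Since $\ell T=m^{-2}$, Fubini's theorem and (28) give $\int_{J_1}\|\omega\|\le CQ/m$. A switching multiplies $V$ by at most $C$. Integrating (26) over $J_1$ therefore gives

$$
\|\zeta(t)\|\le Ce^{-am}Q+CQ/m\le CQ/m. \tag{29}
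$$

*Step 3: contraction.* Let $L\ge1$. Apply (19) to $e_i-b_i\xi_i$ on $[t-L/\lambda,t]$, and use (29) and (24). We obtain

$$
E(t)\le C\big(e^{-aL}+m^{-1}\big)\max_{[t-(L+40)/\lambda,\,t]}E+Cm^{-1}\lambda^{-\nu}.
$$

Here $C$ and $a$ do not depend on $L$, as long as the window is shorter than $\tau_0$. Choose $L$, and then $C_0$, so that the coefficient of the maximum is at most $1/32$.

The weight $m\lambda^\nu$ varies on the window by a factor of at most $16$. Hence the continuous function $W=m\lambda^\nu E$ satisfies

$$
W(t)\le\tfrac12\max_{[t-1,t]}W+C
$$

after some time $t_1$. This bounds $W$ by $\max\{2C,\max_{[t_1-1,t_1]}W\}$, and then gives $\limsup W\le2C$.

Thus eventually $E,M\le Cm^{-1}\lambda^{-\nu}$. Together with (23) and (24), this proves (21) and the first estimate in (22). It also gives $|s_i|\le Cm^{-1}\lambda^{-2}<1/2$, so $\vartheta_i=0$ by (15). Finally,

$$
e_i^{(r)}=b_i\big(\dot P_k-d_i-\ell(t_k)s_i(t_k)+\xi_i^{(r)}\big)=O(m/\lambda)
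$$

by (18) and (23). $\Box$

We now choose the parameters that attain the lower bound. All agents use

$$
m=\epsilon^{-\rho/(5r+11)},\qquad\lambda=m^{5r+6},\qquad t_0=0,\qquad T_k=T(t_k). \tag{30}
$$

Write $m_k=m(t_k)$ and $\epsilon_k=\epsilon(t_k)$. Agent $i$ takes

$$
\delta_k=\begin{cases}\epsilon_k/m_k,&k\equiv2^{i-1}\pmod{2^i},\\0,&\text{otherwise},\end{cases}
\qquad
n_k=\Big\lceil\frac{m_k+\sqrt{m_k}}{2r}\big(\kappa_r\hat b_i|c_k|\big)^\rho\Big\rceil. \tag{31}
$$

The term with $\delta_k$ is a probe that identifies $b_i$. The estimate $\hat b_i$ starts at $1$. At the end of each period in which agent $i$ has $\delta_k\ne0$, it is replaced by

$$
\hat b_i=\frac{|e_{vi}(\bar t_k)|}{h_{ii}(\bar t_k)\delta_k},\qquad\bar t_k=t_k+T_k/2. \tag{32}
$$

**Theorem 3.2.** *Under Assumptions 1–4, for every $\eta>0$ there is $\epsilon_0>0$ with the following property. For every accuracy with $\epsilon_\infty<\epsilon_0$, the distributed law (12) with (30)–(32) solves Problem 1. For every $i$, eventually*

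$$
\mathcal N_i(t)\le\int_t^{t+1}\big(R_i(\varsigma)+\eta\big)\epsilon(\varsigma)^{-\rho}\,d\varsigma . \tag{33}
$$

*Moreover, eventually $|e_i^{(r)}|\le\eta$, and after an update at time $t$ the input $u_i$ is held for at least $\epsilon(t)^\rho/C$.*

*Proof:* By taking the threshold small, we make $m$ and $\lambda$ eventually as large as we wish. Lemmas 3.2 and 3.3 then apply. They give Property 1 of Problem 1 and the bound on $e_i^{(r)}$; boundedness of $u_i$ follows from (4).

We have $T=m\epsilon^\rho\le1/m$ and

$$
(5r+6)(r+2)+1=(5r+11)(r+1)+2 .
$$

Hence (21) with $\nu=3$ gives

$$
|e_j-b_j\xi_j|\le Cm^{-1}\lambda^{-(r+2)}=C\epsilon/m^2,\qquad j=1,\dots,N. \tag{34}
$$

*The gain estimate.* At most one agent probes in each period. The midpoint $\bar t_k$ is a block boundary, so the first term of (17) vanishes there for every agent. If agent $i$ probes, (3) and (34) give

$$
e_{vi}(\bar t_k)=h_{ii}b_i\delta_k+O(\epsilon_k/m_k^2).
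$$

The estimate is renewed every $2^i$ periods. Therefore eventually $|\hat b_i-b_i|\le C/m$.

*The tracking error.* Since $L_{n_k}>n_k$, definitions (17) and (31) give

$$
\kappa_r\hat b_i|c_k|h_k^{r+1}\le\Big(\frac{T_k}{m_k+\sqrt{m_k}}\Big)^{r+1}\le\frac{\epsilon_k}{1+m_k^{-1/2}} .
$$

Combine this with $|\Phi_{n_k}|\le\kappa_r$ and (34). For $t\in[t_k,t_{k+1})$ and large $m_k$,

$$
|e_i(t)|\le\epsilon_k\Big(\frac{1+C/m_k}{1+m_k^{-1/2}}+\frac C{m_k}\Big)\le\epsilon_k\Big(1-\frac K{m_k}\Big)\le\epsilon_ke^{-KT_k}\le\epsilon(t).
$$

This is Property 2.

*The number of updates.* Eventually $\vartheta_i=0$. By Lemma 2.1, the number of updates in period $k$ is then at most

$$
2r(n_k+2r+1)\le(m_k+\sqrt{m_k})\big(\kappa_r\hat b_i|c_k|\big)^\rho+C. \tag{35}
$$

By (21) and (7), $\limsup\|\bar z_i\|$ is as small as we wish when the threshold is small. By (22), the same holds for $\limsup_k|c_k-\dot{\mathbf u}_i(t_k)|$. Hence (35) is eventually at most $m_k(R_i(t_k)+\eta/3)$.

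Now $m_k=T_k\epsilon_k^{-\rho}\le\int_{t_k}^{t_{k+1}}\epsilon^{-\rho}$, and $R_i$ varies by at most $CT_k^\rho$ in one period. Thus (35) is at most

$$
\int_{t_k}^{t_{k+1}}(R_i+2\eta/3)\,\epsilon^{-\rho}.
$$

At most two periods meet $[t,t+1)$ without lying in it. They contribute at most $CT(t)\epsilon(t)^{-\rho}\le\frac\eta3\int_t^{t+1}\epsilon^{-\rho}$ updates. This proves (33).

Finally, $n_k\le Cm_k$, so each step in period $k$ lasts at least $a_0h_k\ge T_k/(Cm_k)=\epsilon_k^\rho/C$. $\Box$

Only finitely many updates precede these estimates. For $\epsilon_\infty>0$, each solution therefore has a positive minimal inter-execution time on $[0,\infty)$, as in [1].

The common sampling instants and the agent indices are needed only for the exact constant.

**Theorem 3.3.** *Under Assumptions 1–4, there are $m_*,\epsilon_0>0$ with the following property. Let $\epsilon<\epsilon_0$ be constant, and take $m\equiv m_*$, $\lambda\equiv\epsilon^{-\rho}$ and $n_k=\delta_k=0$. Let each agent have its own first sampling instant and its own periods in $[T/2,T]$. Then (12) solves Problem 1, and eventually the updates of each agent are at least $\epsilon^\rho/C$ apart.*

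*Proof:* Lemmas 3.2 and 3.3 give Property 1. By (21), eventually

$$
|e_i|\le Cm_*^{-1}\lambda^{-(r+1)}=C\epsilon/m_*,
$$

with $C$ independent of $m_*$. Fix $m_*>\max\{C,C_0\}$. Eventually $\vartheta_i=0$, and each step lasts at least $a_0T/(8r)=a_0\epsilon^\rho/(8rm_*^4)$. $\Box$

Under Assumption 1, $R_i$ is almost periodic. Its mean value $\bar R_i$ therefore exists, and it is positive unless $\mathbf u_i(v(t),w)$ is constant.

**Corollary 3.1.** *Let Assumptions 1–4 hold.*

1. *For constant accuracy $\epsilon\to0$, the law of Theorem 3.2 has long-run average update rate $(\bar R_i+o(1))\epsilon^{-\rho}$, for all agents simultaneously. No input covered by Theorem 3.1 has a smaller leading term.*
2. *If $\epsilon_\infty=0$, the law achieves $e_i(t)\to0$ for every system satisfying the assumptions, with no knowledge of $N$, $S$, $\tau_D$ or the plant functions. It satisfies $\mathcal N_i(t)=\int_t^{t+1}R_i\epsilon^{-\rho}+o(\epsilon(t)^{-\rho})$.*
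3. *For any nondecreasing unbounded function $G$, exact regulation is possible with $\mathcal N_i(t)\le G(t)$ eventually. Conversely, suppose that $\mathbf u_i(v(t),w)$ is not constant. Then every bounded piecewise constant input that gives a bounded state and $e_i\to0$ has average update rate tending to infinity.*

*Proof:* For part 1, sum (8) and (33) over consecutive unit intervals. For part 2, note that (30)–(32) do not involve $\eta$ or the listed data, and that $\epsilon_\infty=0$ lies below every threshold. For part 3, choose an accuracy tending to zero so slowly that $\epsilon^{-\rho}=o(G)$. For the converse, apply Theorem 3.1 with $\eta=\bar R_i/2$ and arbitrarily small constant accuracies. $\Box$

**Remark 3.2.** The main theorem of [1] prescribes a triggering threshold $\delta=O(\epsilon^2)$, with gains independent of $\epsilon$. Its stabilizing term is eventually $O(\epsilon)$, so its triggering rule eventually changes $u_i$ by only $O(\epsilon)$ at each update. Since $e_i$ and $\bar z_i$ are eventually $O(\epsilon)$ there, (4) shows that the means of $u_i$ and $\mathbf u_i$ over late intervals of fixed length differ by $O(\epsilon)$.

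If $\mathbf u_i$ is not constant, almost periodicity then forces $u_i$ to vary by a fixed amount in every late interval of some fixed length. That design thus needs at least order $\epsilon^{-1}$ updates per unit time. Theorems 3.2 and 3.3 reduce this to order $\epsilon^{-1/2}$.

**Remark 3.3.** Our constant is sharp for the agent-wise requirement $|e_i|\le\epsilon$. Replacing $\epsilon$ by $\epsilon/\sqrt N$ meets the Euclidean requirement of [1], with a rate asymptotically within the factor $N^{\rho/2}$ of the optimum for that requirement.

The result is asymptotic and assumes exact measurements. The exponents in (30) were chosen to keep the proof short, so the threshold in Theorem 3.2 may be very small. When $\mathbf u_i$ is constant, the leading term vanishes, and we prove only the rate $o(\epsilon^{-\rho})$.

## 4 An Example

The Lorenz network of [1] satisfies our assumptions. For a system outside the scope of [1], consider

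$$
\dot z_i=-z_i^3+y_i-v_1,\qquad\dot y_i=z_iy_i^2+e^{y_i}-1+v_2+b_iu_i,\qquad e_i=y_i-v_1,
$$

with unknown $b_i>0$, the leader $\dot v_1=v_2$, $\dot v_2=-v_1$, and any network satisfying Assumption 4.

Assumption 2 holds with $\mathbf z_i=0$. Assumption 3 holds because $\dot z_i=-z_i^3+e_i$ is input-to-state stable. The steady-state input $\mathbf u_i=(1-e^{v_1})/b_i$ is not a polynomial in $v$.

For $v_1=\sin t$, formula (6) gives

$$
R_i(t)=\tfrac14\sqrt{|\cos t|}\;e^{(\sin t)/2},\qquad
\bar R_i=\frac1{8\pi}\int_0^{2\pi}\sqrt{|\cos t|}\;e^{(\sin t)/2}\,dt\approx0.200 .
$$

As $\epsilon\to0$, every follower therefore needs about $0.2/\sqrt\epsilon$ updates per unit time, and the law of Theorem 3.2 attains this rate.

With $\epsilon(t)=1/(1+t)$, the same law gives $|e_i(t)|\le1/(1+t)$ eventually. It uses $(\tfrac23\bar R_i+o(1))\,t^{3/2}$ updates on $[0,t]$. No piecewise constant input achieves this decay with a smaller leading coefficient.

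## 5 Conclusion

We have determined, with its exact leading constant, the number of control updates required for cooperative global robust output regulation of nonlinear agents in normal form. A distributed law attains this number over directed switching networks without a model of the plant or the leader. The optimal order is also attained asynchronously. Whether the exact constant can be attained without a common clock remains open.

## References

[1] W. Liu and J. Huang, Cooperative global robust output regulation for a class of nonlinear multi-agent systems by distributed event-triggered control, arXiv:1707.08421.

[2] J. Wang, W. X. Zheng, A. Sheng and J. He, Cooperative global robust practical output regulation of nonlinear lower triangular multiagent systems via event-triggered control, *IEEE Trans. Cybern.* 52 (2022), 5708–5719.

[3] W. Liu and J. Huang, Global robust practical output regulation for nonlinear systems in output feedback form by output-based event-triggered control, arXiv:1803.01694.

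[4] G. D. Khan, Z. Chen and Y. Yan, Event-triggered output synchronization of heterogeneous nonlinear multi-agents, arXiv:1908.07803.

[5] S. Zheng, P. Shi and H. Zhang, Semi-global periodic event-triggered output regulation for nonlinear multi-agent systems, arXiv:2201.01198.

[6] Y. Qian and L. Liu, Event-triggered robust cooperative output regulation for a class of linear multi-agent systems with an unknown exosystem, arXiv:2403.00645.

[7] W. Liu and J. Huang, Cooperative global robust stabilization for a class of nonlinear multi-agent systems and its application, arXiv:1508.04505.

[8] C. Peng and J. Huang, Cooperative output regulation for a class of uncertain nonlinear multi-agent systems with prescribed performance, arXiv:2612.20939.

[9] J. Schaa and T. Berger, Event-triggered funnel control for output reference tracking of unknown nonlinear systems, arXiv:2610.22153.

[10] W.-C. Su, S. V. Drakunov and Ü. Özgüner, An $O(T^2)$ boundary layer in sliding mode for sampled-data systems, *IEEE Trans. Automat. Control* 45 (2000), 482–485.

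[11] M. Zapf, B. Andritsch, L. Fridman and M. Horn, Implicit discretization of PID-like sliding-mode control with third-order output accuracy, arXiv:2611.17863.

[12] R. S. Johnson, On monosplines of least deviation, *Trans. Amer. Math. Soc.* 96 (1960), 458–477.

[13] I. J. Schoenberg and Z. Ziegler, On cardinal monosplines of least $L_\infty$-norm on the real axis, *J. Analyse Math.* 23 (1970), 409–436.

[14] D. L. Barrow and P. W. Smith, Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots, *Quart. Appl. Math.* 36 (1978), 293–304.

[15] A. Ilchmann, E. P. Ryan and C. J. Sangwin, Tracking with prescribed transient behaviour, *ESAIM Control Optim. Calc. Var.* 7 (2002), 471–493.

[16] J. G. Lee, S. Trenn and H. Shim, Synchronization with prescribed transient behavior: Heterogeneous multi-agent systems under funnel coupling, arXiv:2012.14580.

[17] K. Youcef-Toumi and O. Ito, A time delay controller for systems with unknown dynamics, *J. Dyn. Syst. Meas. Control* 112 (1990), 133–142.

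[18] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press, 1991.
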